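\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Strong stability and phase-type time horizons]{Sharp step size bounds for strong stability preserving methods via phase-type time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-stepping methods of order two or more, even implicit ones, inherit the monotonicity of Euler's method only for restricted step sizes.
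It has been conjectured that a method with $s$ stages can advance by at most $2s$ Euler steps, and a Runge--Kutta method of order three by at most $s-1+\sqrt{s^2-1}$.
We prove both conjectures and show that the optimal Runge--Kutta methods are unique.
The first bound is established for multistep methods with several stages as well.
For order four we show that the optimum is $2s-(1+o(1))s^{2/3}$.
The starting point is to attach a random time horizon to each method, by replacing the rate of an exponential horizon with a matrix.
A main step is a sharp third moment inequality for arbitrary phase-type distributions.
\end{abstract}

\maketitle

\section{Introduction}
Many differential equations $u'=F(u)$, notably discretized conservation laws, come with a convex functional that does not increase under the Euler step $u\mapsto u+hF(u)$ for $0\leq h\leq h_0$.
A strong stability preserving (SSP) method is built from convex combinations of Euler steps, and so keeps this property for $h\leq\cC h_0$, see~\cite{shu_osher,kraaijevanger} and the monograph~\cite{GKS}.
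The factor $\cC$ is called the SSP coefficient.
It is infinite for the backward Euler method, but finite as soon as the order is at least two~\cite{spijker83}.
Whether implicit methods repay their cost therefore depends on how large $\cC$ can be for a given number of stages~$s$.

Ferracina and Spijker~\cite{FS08} found Runge--Kutta methods of order two with $\cC=2s$ and of order three with $\cC=s-1+\sqrt{s^2-1}$, and conjectured that these are optimal among singly diagonally implicit methods.
A numerical search over fully implicit methods~\cite{KMG} found nothing better.
This led to the conjecture that both values are optimal among all Runge--Kutta methods, and the bound $2s$ is expected to persist when several previous steps may be used, see~\cite{KMG,GKS}.
To our knowledge, the best results for arbitrary $s$ or arbitrarily many steps are the bound $2s$ for diagonally implicit Runge--Kutta methods, due to Kocsis and N\'emeth~\cite{KN}, and Lenferink's bound $2$ for linear multistep methods~\cite{lenferink}.
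The older conjecture~\cite{GK} that $2s$ bounds the radius of absolute monotonicity of the stability function would have implied the Runge--Kutta case, but it is false~\cite{LK}.

Let $\cC_p(s)$ be the supremum of $\cC$ over all Runge--Kutta methods with $s$ stages and order at least~$p$.
We prove that
\[\cC_2(s)=2s,\qquad \cC_3(s)=s-1+\sqrt{s^2-1}\quad(s\geq 2),\qquad \cC_4(s)=2s-(1+o(1))s^{2/3},\]
with unique optimizers in the first two cases.
We also prove $\cC\leq 2s$ for second order methods with any number of steps.

Our construction resembles one of Bladt and Ivanovs~\cite{BI}.
They pass from a L\'evy process at an exponential time horizon to one at a matrix-exponential horizon by continuing a formula analytically in the rate and evaluating it at a matrix.
Here a one-stage method defines an exponential horizon, and the matrix to be substituted is formed from the Butcher array.
The SSP conditions say that the resulting horizon is of phase type (PH), and the order conditions prescribe its moments.
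The bound $\cC_2(s)\leq 2s$ then turns out to be the theorem of Aldous and Shepp~\cite{AS} that the Erlang law is the least variable PH law.
For higher orders we need a further ingredient: every PH law is a mixture of laws of subordinators at an Erlang horizon.
It yields a third moment inequality which is known for Erlang mixtures~\cite{JT} and acyclic PH laws~\cite{BHT}, but which we have not seen proved in general.

We finish this section with the necessary definitions.
Section~\ref{sec:toolkit} constructs the horizon and proves the moment inequalities.
Orders two and three are settled in Section~\ref{sec:23}, order four in Section~\ref{sec:4}, and multistep methods in Section~\ref{sec:multi}.
Section~\ref{sec:open} states what remains open.
Two technical lemmas are proved in the Appendix.

\subsection{Runge--Kutta methods}
A method with $s$ stages is given by a real $s\times s$ matrix $\mat A=(a_{ij})$ and a column vector $\mat b$.
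It maps $u$ to $u_+$ according to
\[\mat y=\mat 1u+h\mat AF(\mat y),\qquad u_+=u+h\mat b^\top F(\mat y),\]
where $\mat 1$ is the vector of ones and $F$ acts on each stage separately.
Order $p$ implies
\begin{equation}\label{eq:order}\mat b^\top\mat A^{l-1}\mat 1=1/l!,\qquad l=1,\dots,p.\end{equation}
For $p=2$ there are no other conditions. For $p=3$ the only other one is $\sum_ib_ic_i^2=1/3$, where $\mat c=\mat A\mat 1$.

Call $r>0$ \emph{admissible} if $\mat I+r\mat A$ is invertible and, entrywise,
\begin{equation}\label{eq:adm}\mat P:=r\mat A(\mat I+r\mat A)^{-1}\geq 0,\quad \ba:=r\mat b^\top(\mat I+r\mat A)^{-1}\geq 0,\quad \mat P\mat 1\leq \mat 1,\quad\ba\mat 1\leq 1.\end{equation}
This says that the equivalent form
\begin{equation}\label{eq:SO}\mat y=(\mat 1-\mat P\mat 1)u+\mat P\Big(\mat y+\frac hrF(\mat y)\Big),\qquad u_+=(1-\ba\mat 1)u+\ba\Big(\mat y+\frac hrF(\mat y)\Big)\end{equation}
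consists of convex combinations.
The SSP coefficient $\cC$ is the supremum of the admissible $r$, and is $0$ if there are none.
For irreducible methods no larger factor guarantees monotonicity~\cite{kraaijevanger,FS04}, but we only use the definition.
If $0<\cC<\infty$ then $\cC$ is itself admissible, because $(\mat I+r\mat A)^{-1}=\mat I-\mat P$ is bounded over admissible~$r$.

\subsection{Phase-type distributions and subordinators}
A sub-intensity matrix $\mat T$ has non-negative off-diagonal entries and $\mat t:=-\mat T\mat 1\geq 0$.
We always require it to be invertible, so that its eigenvalues have negative real parts.
For a sub-probability row vector $\ba$, we write $T\sim{\rm PH}(\ba,\mat T)$ if $T$ has an atom $1-\ba\mat 1$ at $0$ and density $\ba e^{\mat Tx}\mat t$ on $(0,\infty)$.
The size of $\mat T$ is the number of phases.
More generally, let $\cP_n$ consist of the finite measures
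\[c\,\delta_0(\D x)+\mat u e^{\mat Tx}\mat w\,\D x,\qquad x\geq 0,\]
where $\mat T$ is an $n\times n$ sub-intensity matrix, and the number $c$, the row $\mat u$ and the column $\mat w$ are non-negative.
We write $\Gamma_n$ for an Erlang variable, the sum of $n$ independent standard exponentials. Its moments are $(n)_j=n(n+1)\cdots(n+j-1)$.

A subordinator $S$ is a non-decreasing L\'evy process. It satisfies
\[\e e^{-\xi S_t}=e^{-t\phi(\xi)},\qquad \phi(\xi)=d\xi+\int_0^\infty(1-e^{-\xi x})\Pi(\D x),\]
with drift $d\geq 0$ and L\'evy measure $\Pi$.
The cumulants of $S_1$ are $\kappa_1=d+\int x\Pi(\D x)$ and $\kappa_j=\int x^j\Pi(\D x)$ for $j\geq 2$. They are finite in all cases below.

\section{The toolkit}\label{sec:toolkit}
\subsection{The basic idea}
We compute moments with the formula of~\cite[Sec.\ 2.1]{BI} in the following form.
Let $f$ be measurable and of polynomial growth with $f(0)=0$, and let $e_q$ be exponential of rate~$q$.
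The function $g(q)=\e f(e_q)=q\int_0^\infty e^{-qx}f(x)\D x$ is analytic in the right half-plane, and
\begin{equation}\label{eq:tool}\e f(T)=\ba\, g(-\mat T)\mat 1,\qquad T\sim{\rm PH}(\ba,\mat T).\end{equation}

Read~\eqref{eq:SO} backwards, starting from $u_+$.
With probability $\alpha_i$ we select the Euler step from stage $i$, and we then move between stages according to $\mat P$ until we arrive at $u$.
Let each Euler step take a standard exponential time, and call the total time $T$ the \emph{horizon} of the method.
For one stage, $T$ is either zero or exponential of rate $q=1/(1+ra_{11})$.
For several stages this rate becomes the matrix $(\mat I+r\mat A)^{-1}$.

\begin{lemma}\label{lem:horizon}
Let $r$ be admissible. Then $\mat T=-(\mat I+r\mat A)^{-1}$ is a sub-intensity matrix.
For $p\leq 4$, the conditions~\eqref{eq:order} hold if and only if the moments $m_j=\e T^j$ of $T\sim{\rm PH}(\ba,\mat T)$ satisfy the first $p$ of the equations
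\begin{equation}\label{eq:moments}m_1=r,\quad m_2=r^2+2r,\quad m_3=r^3+6r^2+6r,\quad m_4=r^4+12r^3+36r^2+24r.\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\mat T=\mat P-\mat I$ and~\eqref{eq:adm}.
Apply~\eqref{eq:tool} with $g(q)=j!\,q^{-j}$ to get
\[m_j=j!\,r\mat b^\top(\mat I+r\mat A)^{j-1}\mat 1=j!\sum_{l=1}^j\binom{j-1}{l-1}r^l\,\mat b^\top\mat A^{l-1}\mat 1.\]
This system is triangular and invertible, and inserting~\eqref{eq:order} gives~\eqref{eq:moments}.
\end{proof}

\subsection{Reduction to an Erlang horizon}
For a fully implicit method the phases can be revisited in cycles, and $\mat T$ may have complex eigenvalues.
The next result moves all cycles into the jumps of a subordinator.
Its proof combines two standard devices, the loop-erasure expansion of a Green function~\cite[Ch.\ 9]{LL} and the beta--gamma algebra.
A different mixture representation, for matrix-exponential laws with real poles, is given in~\cite{BP}.

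\begin{lemma}\label{lem:mixture}
Every probability measure in $\cP_n$ is a mixture of laws of variables $S_{\Gamma_n}$.
Here $S$ is a subordinator independent of $\Gamma_n$, whose L\'evy measure is a finite sum of measures in $\cP_{n-1}$ (zero if $n=1$).
Each cumulant $\kappa_j$ is bounded over the mixture.
\end{lemma}
\begin{proof}
The Laplace transform of the measure is $c+\mat u\mat G(\xi)\mat w$, where $\mat G(\xi)=(\xi\mat I-\mat T)^{-1}$.
Fix a phase $i$. Let $\mat T'$ be the sub-intensity matrix obtained by deleting this phase, and let $\mat G'$ be its resolvent.
Let $\mat u'$ and $\mat w'$ be the off-diagonal parts of row $i$ and column $i$ of $\mat T$.
Block inversion gives
\[\frac1{G_{ii}(\xi)}=\xi-T_{ii}-\mat u'\mat G'(\xi)\mat w',\qquad G_{ij}(\xi)=G_{ii}(\xi)\sum_{k\neq i}T_{ik}G'_{kj}(\xi),\quad j\neq i.\]
By the first identity $G_{ii}(\xi)=G_{ii}(0)/(1+\phi(\xi))$, where
\begin{equation}\label{eq:phi}\phi(\xi)=G_{ii}(0)\Big(\xi+\int_0^\infty(1-e^{-\xi x})\,\mat u'e^{\mat T'x}\mat w'\,\D x\Big)\end{equation}
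is the exponent of a subordinator.
Now expand $G'_{kj}$ in the same way, and continue. The transform becomes
\begin{equation}\label{eq:paths}\sum_\gamma p_\gamma\prod_{k=1}^n\frac1{1+\phi_{\gamma,k}(\xi)}.\end{equation}
The sum runs over sequences $\gamma=(i_1,\dots,i_\ell)$ of distinct phases, the empty one accounting for the atom.
For $k\leq\ell$, the exponent $\phi_{\gamma,k}$ is~\eqref{eq:phi} for the phase $i_k$ after deleting $i_1,\dots,i_{k-1}$. For $k>\ell$ it is zero.
The weight $p_\gamma$ of a non-empty sequence is a positive multiple of $u_{i_1}T_{i_1i_2}\cdots T_{i_{\ell-1}i_\ell}w_{i_\ell}$.
Taking $\xi=0$ shows that the weights sum to one.

A vector of $n$ independent standard exponentials can be written as $\Gamma_n(B_1,\dots,B_n)$, with $B$ uniform on the simplex and independent of $\Gamma_n$.
The product in~\eqref{eq:paths} thus equals $\e\exp(-\Gamma_n\sum_kB_k\phi_{\gamma,k}(\xi))$.
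Given $(\gamma,B)$, let $S$ have exponent $\sum_kB_k\phi_{\gamma,k}$. Since $\cP_k\subset\cP_{n-1}$ for $k<n$, all claims follow.
\end{proof}

For a fixed subordinator, $\e S_t^j$ is a polynomial in $t$.
At an exponential horizon each power $t^l$ turns into $l!\,q^{-l}$, and substituting the Erlang matrix for $q$ as in~\eqref{eq:tool} turns it into $(n)_l$.
The normalized moments $\mu_j=\e S_{\Gamma_n}^j/(n)_j$ are therefore
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_1=\kappa_1,\qquad \mu_2=\kappa_1^2+\frac{\kappa_2}{n+1},\qquad \mu_3=\kappa_1^3+\frac{3\kappa_1\kappa_2}{n+2}+\frac{\kappa_3}{(n+1)(n+2)},\\
\mu_4=\kappa_1^4+\frac{6\kappa_1^2\kappa_2}{n+3}+\frac{3\kappa_2^2+4\kappa_1\kappa_3}{(n+2)(n+3)}+\frac{\kappa_4}{(n+1)(n+2)(n+3)}.
\end{gathered}
\end{equation}
From now on we regard $\kappa_j$ and $\mu_j$ as random variables, namely as functions of $(\gamma,B)$.
The mixture then has moments $m_j=(n)_j\,\e\mu_j$.

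\subsection{Moment inequalities}
Let $\mat N$ have ones just below the diagonal and zeros elsewhere.
We call $(\ba,\mat T)$ an \emph{Erlang series} with scale $a>0$ and mass $w\in(0,1]$ if, after renumbering the phases,
\[\mat T=(\mat N-\mat I)/a,\qquad \ba=(0,\dots,0,w).\]
Its moments are $m_j=w(n)_ja^j$.
The first inequality below is that of~\cite{AS}.

\begin{prop}\label{prop:moments}
Let $T\sim{\rm PH}(\ba,\mat T)$ have $n$ phases, with $\ba\neq 0$. Then
\[m_2\geq\frac{n+1}{n}\,m_1^2,\qquad m_1m_3\geq\frac{n+2}{n+1}\,m_2^2.\]
Equality holds in the second inequality exactly for Erlang series, and in the first exactly for Erlang series of mass one.
\end{prop}
\begin{proof}
The first inequality reads $\e\mu_2\geq(\e\mu_1)^2$, which is clear from~\eqref{eq:mu}.
Equality requires that $\kappa_2=0$ and that $\kappa_1$ is constant a.s.

The second reads $\e\mu_1\,\e\mu_3\geq(\e\mu_2)^2$.
We prove it for all measures in $\cP_n$ by induction on~$n$. By homogeneity it suffices to treat probability measures.
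From~\eqref{eq:mu},
\begin{equation}\label{eq:gap}(n+1)(n+2)(\mu_1\mu_3-\mu_2^2)=(n-1)\kappa_1^2\kappa_2+\kappa_1\kappa_3-\frac{n+2}{n+1}\kappa_2^2.\end{equation}
For $n=1$ this vanishes, because $\Pi=0$.
For $n\geq 2$ the induction hypothesis applies to each summand of $\Pi$, and by the Cauchy--Schwarz inequality it carries over to their sum. Hence
\[\kappa_1\kappa_3\geq\int x\,\Pi(\D x)\int x^3\,\Pi(\D x)\geq\frac{n+1}{n}\kappa_2^2.\]
So~\eqref{eq:gap} is non-negative, and it is positive if $\kappa_2>0$.
It follows that
\[\e\mu_2\leq\e\sqrt{\mu_1\mu_3}\leq\sqrt{\e\mu_1\,\e\mu_3}.\]
Equality requires that a.s.\ $\kappa_2=0$ and $\kappa_1\in\{0,a\}$ for some constant $a>0$.

Assume this last condition.
For fixed $\gamma$, the variable $\kappa_1=\sum_kB_k\phi'_{\gamma,k}(0)$ has no atoms unless its $n$ coefficients coincide.
Every non-empty $\gamma$ with $p_\gamma>0$ therefore has length $n$, and $\phi_{\gamma,k}(\xi)=a\xi$ for all $k$.
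Number the phases so that one such sequence is $(n,n-1,\dots,1)$.
An entry $T_{ji}>0$ with $j<i$ would close the cycle $i\to i-1\to\dots\to j\to i$ and produce jumps in~\eqref{eq:phi}.
Hence $\mat T$ is lower triangular, and by~\eqref{eq:phi} its diagonal entries equal $-1/a$.
Any positive entry of $\ba$, $\mat T$ or $\mat t$ not used by this sequence would give a shorter non-empty sequence of positive weight.
Thus we have an Erlang series.
If $\kappa_1$ is constant, then the empty sequence has weight zero, and so $w=1$.
The converse statements follow from $m_j=w(n)_ja^j$.
\end{proof}

\section{Methods of order two and three}\label{sec:23}
The methods of~\cite{FS08} belong to the family
\begin{equation}\label{eq:family}b_j=\frac1s,\qquad a_{ii}=\frac{1-(s-1)\omega}2,\qquad a_{ij}=\omega\quad(j<i),\qquad a_{ij}=0\quad(j>i).\end{equation}
For $\omega=1/s$ this is the implicit midpoint rule applied $s$ times.

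\begin{thm}\label{thm:23}
Consider an arbitrary Runge--Kutta method with $s$ stages.
\begin{itemize}
\item[(i)] If its order is at least two, then $\cC\leq 2s$.
\item[(ii)] If its order is at least three, so that $s\geq 2$, then $\cC\leq s-1+\sqrt{s^2-1}$.
\end{itemize}
Up to renumbering the stages, each bound is attained by exactly one method.
It is~\eqref{eq:family}, with $\omega=1/s$ in {\rm(i)} and $\omega=1/\sqrt{s^2-1}$ in {\rm(ii)}.
\end{thm}
\begin{proof}
Let $r$ be admissible, and combine Lemma~\ref{lem:horizon} with Proposition~\ref{prop:moments} for $n=s$.
In case (i) we get $r^2+2r\geq(1+1/s)r^2$, that is, $r\leq 2s$.
In case (ii) we get
\[(s+1)(r^2+6r+6)\geq(s+2)(r+2)^2.\]
This is equivalent to $r^2-2(s-1)r-2(s-1)\leq 0$, and hence to $r\leq s-1+\sqrt{s^2-1}$.

Suppose that $\cC$ equals the bound, and take $r=\cC$.
Then $(\ba,\mat T)$ is an Erlang series, and the values of $m_1$ and $m_2$ force
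\begin{equation}\label{eq:aw}a=\frac{r+2}{s+1},\qquad w=\frac{r}{sa}.\end{equation}
Now $\mat I+r\mat A=a(\mat I-\mat N)^{-1}$ and $r\mat b^\top=wa\mat 1^\top$.
Thus $b_j=1/s$, and $\mat A$ is lower triangular with a constant diagonal and with $\omega=a/r$ everywhere below it.
The condition $\mat b^\top\mat A\mat 1=1/2$ fixes the diagonal as in~\eqref{eq:family}.
Inserting the two values of $r$ gives the stated values of $\omega$.

Conversely, both values of $r$ lie in $[s-1,2s]$, so that $a\geq 1$ and $w\leq 1$ in~\eqref{eq:aw}.
Hence $r$ is admissible for the method just described.
By construction its horizon satisfies the first two, respectively three, equations in~\eqref{eq:moments}, which gives~\eqref{eq:order}.
In case (ii) the $c_i$ are equally spaced, with mean $1/2$ and variance $\omega^2(s^2-1)/12=1/12$.
Therefore $\sum_ib_ic_i^2=1/3$, and the order is three.
\end{proof}

The bounds and the uniqueness use only~\eqref{eq:order}. They therefore also hold for methods that have the stated order only on linear problems.

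\section{Methods of order four}\label{sec:4}
By Theorem~\ref{thm:23}, passing from order two to order three costs about one Euler step in total.
The next order is more expensive, although the loss per stage still tends to zero.

\begin{thm}\label{thm:4}
As $s\to\infty$,
\[2s-s^{2/3}-o(s^{2/3})\leq\cC_4(s)\leq 2s-s^{2/3}+O(s^{1/3}).\]
The lower bound is achieved by diagonally implicit methods.
\end{thm}

\subsection{The upper bound}
The following lemma removes the Erlang fluctuations from the horizon. It is derived from~\eqref{eq:mu} in the Appendix.
\begin{lemma}\label{lem:Z}
Let a PH law with $n$ phases satisfy all four equations in~\eqref{eq:moments}, and assume that $\delta:=2n-r\in[0,n^{2/3}]$.
For large $n$ there is a real random variable $Z$ with
\[\e Z=0,\quad \e Z^2=2\delta+O(n^{1/3}),\quad \e Z^3=-4n+O(n^{2/3}),\quad \e Z^4\leq 12\delta^2+O(n),\]
where the implied constants are absolute.
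\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:4}]
Let $r$ be admissible for a method of order four.
Then $\delta=2s-r\geq 0$ by Theorem~\ref{thm:23}, and we may assume that $\delta\leq s^{2/3}$.
Take $Z$ from Lemma~\ref{lem:Z} with $n=s$.
The Cauchy--Schwarz inequality for $Z$ and $Z^2-\e Z^2$ gives
\[16s^2+O(s^{5/3})=(\e Z^3)^2\leq\e Z^2\big(\e Z^4-(\e Z^2)^2\big)\leq 16\delta^3+O(s^{5/3}).\]
Hence $\delta\geq s^{2/3}-O(s^{1/3})$.
\end{proof}

\subsection{Blocks and their defects}
For the lower bound we must satisfy all eight conditions of order four.
A \emph{block} is a Runge--Kutta map, with $h=1$ and not necessarily consistent, for which $r=1$ is admissible.
Its \emph{duration} is $\tau=\mat b^\top\mat 1$.
By~\eqref{eq:SO}, compositions and convex combinations of blocks are blocks, and the numbers of stages add.
Both operations preserve diagonal implicitness.

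We use the standard calculus of B-series~\cite[Ch.\ III and IX]{HLW}, discarding all terms of degree five or more in~$F$.
Let $\varphi_t$ be the flow of $F$, and let $\exp(v)$ be the time-one flow of a vector field~$v$.
Put $\cL v=v'F-F'v$.
The elementary differentials of degrees two to four span a space $V$ with basis
\begin{gather*}
E_1=F'F,\qquad E_2=\cL E_1=F''(F,F),\qquad E_3=\cL E_2=F'''(F,F,F)+2F''(F'F,F)-E_7,\\
E_4=F'F'F,\qquad E_5=\cL E_4=F''(F'F,F)+E_7,\qquad E_6=F'E_4,\qquad E_7=F'E_2.
\end{gather*}
In our truncation $\cL$ annihilates $E_3,E_5,E_6,E_7$.
Any two elements of $V$ commute, since their bracket can only involve their $E_1$ components. Hence
\begin{equation}\label{eq:rules}\exp(v)\circ\exp(w)=\exp(v+w),\qquad \exp(v)\circ\varphi_t=\varphi_t\circ\exp(e^{t\cL}v),\qquad v,w\in V.\end{equation}

Each block can be written uniquely as $\varphi_\tau\circ\exp(v)$ with $v=\sum_iv_iE_i\in V$, and we call $v$ its \emph{defect}.
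If the defect vanishes, then $(\mat A/\tau,\mat b/\tau)$ is a method of order four for which $r=\tau$ is admissible.
By~\eqref{eq:rules}, a composition of blocks with defects $v^{(k)}$ has defect
\begin{equation}\label{eq:sum}\sum_ke^{t_k\cL}v^{(k)},\end{equation}
where $t_k$ is the total duration of the blocks applied before the $k$th one.
Taking $F(u)=zu$ shows that the stability function $R$ of a block satisfies
\begin{equation}\label{eq:logR}\log R(z)=\tau z+v_1z^2+v_4z^3+v_6z^4+O(z^5).\end{equation}

We use two kinds of one-stage blocks.
A midpoint step of duration $\tau\in[0,2]$ has $a_{11}=\tau/2$ and $v_1=0$.
For $a\geq 1$, the block $\Theta_a$ has $a_{11}=a-1$ and duration $a$.
Its stability function is $(1+z)/(1-(a-1)z)$, so that
\begin{equation}\label{eq:theta}v_1=a(a-2)/2,\qquad v_4=\big(1+(a-1)^3\big)/3.\end{equation}
Note that $\Theta_2$ is the midpoint step of duration $2$.

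Define the \emph{normalized defect} by
\[\widehat v=\big(s^{-2/3}v_1,\ s^{-5/3}v_2,\ s^{-8/3}v_3,\ s^{-1}v_4,\ s^{-2}v_5,\ s^{-4/3}v_6,\ s^{-4/3}v_7\big).\]
By~\eqref{eq:sum}, a block that starts at time $\theta s$ contributes
\begin{equation}\label{eq:shift}\big(\widehat v_1,\ \widehat v_2+\theta\widehat v_1,\ \widehat v_3+\theta\widehat v_2+\tfrac12\theta^2\widehat v_1,\ \widehat v_4,\ \widehat v_5+\theta\widehat v_4,\ \widehat v_6,\ \widehat v_7\big)\end{equation}
to the normalized defect of a composition.
A long run of steps close to $\Theta_2$ will be corrected by two short blocks, which are constructed in the Appendix.

\begin{lemma}\label{lem:blocks}
For large $s$ there are diagonally implicit blocks $J_{\lambda,\beta}$ and $K_x$, depending continuously on $\lambda\in(0,4)$, $\beta\in(0,1)$ and $x$ in any given bounded interval, with the following properties.
Their numbers of stages depend only on $s$. These numbers and the durations are $O(s^{3/5})$.
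Their normalized defects converge locally uniformly to
\[(\lambda^2g_1,0,0,\lambda^3g_4,0,\lambda^4g_6,\lambda^4g_7)\qquad\text{and}\qquad(0,0,0,0,0,0,x),\]
respectively. Here $g_7$ is a polynomial in $\beta$, and
\[g_1=\frac{\beta(1-\beta)}2,\qquad g_4=-\frac{\beta(1-\beta)(1-2\beta)}6,\qquad g_6=\frac{\beta(1-\beta)\big(1-6\beta(1-\beta)\big)}{24}.\]
\end{lemma}

\subsection{The lower bound}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:4}]
Let $s'$ be the total number of stages of $J_{\lambda,\beta}$ and $K_x$, and put $n=\lfloor(s-s'-1)/5\rfloor$.
Compose five consecutive runs of $n$ steps each.
The $i$th run uses $\Theta_a$, where $a$ is the solution near $2$ of
\[a(a-2)/2=x_is^{2/3}/n,\qquad\text{so that}\qquad a=2+x_is^{2/3}/n+O(s^{-2/3}).\]
Here $x_3=x_5=0$, while $x_1,x_2,x_4$ are bounded parameters.
The third run consists of midpoint steps.
Insert $J_{\lambda,\beta}$ into it at time $n+(\theta-1)s$ after its beginning, where $|\theta-1|\leq 1/10$, by cutting one midpoint step into two shorter ones.
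Finally, append $K_x$ at the end.
The result has at most $s$ stages, and we pad it to $s$ stages with steps of duration zero.
Its defect is a continuous function of the seven parameters $(x_1,x_2,x_4,\lambda,\theta,\beta,x)$.

In units of $s$, the $i$th run asymptotically fills the interval of length $2/5$ centred at $\theta_i=(2i-1)/5$, and the starting time of $J_{\lambda,\beta}$ tends to $\theta$.
Each single step has a bounded defect, and all but two of them have $v_4=2/3+o(1)$.
By~\eqref{eq:theta}, \eqref{eq:shift} and Lemma~\ref{lem:blocks}, the normalized defect converges locally uniformly to the map $H$ given by
\begin{gather*}
(H_1,H_2,H_3)=\sum_{i\in\{1,2,4\}}x_i\Big(1,\ \theta_i,\ \frac{\theta_i^2}2+\frac1{150}\Big)+\lambda^2g_1\Big(1,\ \theta,\ \frac{\theta^2}2\Big),\\
H_4=\frac23+\lambda^3g_4,\qquad H_5=\frac23+\theta\lambda^3g_4,\qquad H_6=\lambda^4g_6,\qquad H_7=x+\lambda^4g_7.
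\end{gather*}
We solve $H=0$ one equation after another.
The equation $H_6=0$ holds at $\beta=(1-1/\sqrt3)/2$, which is a simple zero of $g_6$. There $g_1=1/12$ and $g_4=-1/(36\sqrt3)$.
Next, $H_4=0$ gives $\lambda=2\sqrt3<4$, and $H_5=0$ gives $\theta=1$.
The first three equations determine $x_1,x_2,x_4$, because their matrix reduces to a Vandermonde matrix. The last equation determines~$x$.
In this order the Jacobian at the solution is block triangular and invertible.
Moreover, at the solution
\[x_1+x_2+x_4=-\lambda^2g_1=-1.\]

By the stability of the Brouwer degree under uniform convergence, for large $s$ the defect vanishes at parameter values that converge to this solution.
The corresponding duration is
\[10n+(x_1+x_2+x_4)s^{2/3}+O(s^{3/5})=2s-s^{2/3}+o(s^{2/3}).\qedhere\]
\end{proof}

\section{Multistep methods with several stages}\label{sec:multi}
Consider now a method which, at step $n$, computes a vector $\mat y^n$ of $m$ values and evaluates $F$ at the first $s$ of them.
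Values and evaluations from earlier steps may be reused freely.
We call $r>0$ admissible if the method can be written as
\begin{equation}\label{eq:GLM}\mat y^n=\sum_{k=0}^{k_0}\Big[\mat Q_k\mat y^{n-k}+\mat P_k\Big(\mat y^{n-k}+\frac hrF(\mat y^{n-k})\Big)\Big].\end{equation}
Here $\mat P_k$ and $\mat Q_k$ are non-negative, their total sum is a stochastic matrix, and only the first $s$ columns of $\mat P_k$ may be non-zero.
We also require $\mat I-\mat P_0-\mat Q_0$ to be invertible, so that the step is well defined for small $h$.
Again $\cC$ is the supremum of the admissible~$r$.
This is the usual convex form of SSP linear multistep, multistep Runge--Kutta and general linear methods, see~\cite{spijker07,GKS}.

We need order two only for the test equation $u'=-qu$, with an arbitrary starting procedure.
Precisely, we assume that there is a real polynomial vector $\mat x(q)$ with $\mat x(0)=\mat 1$ such that $\mat y^n=e^{-qn}\mat x(q)$ satisfies~\eqref{eq:GLM} with $h=1$ up to $O(q^3)$:
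\begin{equation}\label{eq:GLMorder}\sum_ke^{kq}\big(\mat Q_k+(1-q/r)\mat P_k\big)\mat x(q)=\mat x(q)+O(q^3),\qquad q\to 0.\end{equation}
Read backwards, \eqref{eq:GLM} describes a Markov additive process rather than a single horizon, so Proposition~\ref{prop:moments} does not apply.
Instead we borrow from~\cite{AS} the idea of writing a variance in terms of martingale increments, and carry it out on the circle $\R/\Z$.

\begin{thm}\label{thm:multi}
Every method satisfying~\eqref{eq:GLM} and~\eqref{eq:GLMorder} has $r\leq 2s$, whatever the values of $m$ and $k_0$. Hence $\cC\leq 2s$.
\end{thm}
\begin{proof}
For each row $i$ let $(j,k,\varepsilon)$ be a random triple. It takes the value $(j,k,0)$ with probability $(\mat Q_k)_{ij}$ and the value $(j,k,1)$ with probability $(\mat P_k)_{ij}$.
Denote the corresponding expectation by $\e_i$.
Write $\log x_i(q)=-c_iq+d_iq^2+O(q^3)$, and put
\[\Delta=c_j-k+\varepsilon/r-c_i.\]
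Dividing row $i$ of~\eqref{eq:GLMorder} by $x_i(q)$ gives
\[\e_i\exp\Big(-\Delta q+\Big(d_j-d_i-\frac{\varepsilon}{2r^2}\Big)q^2\Big)=1+O(q^3),\]
and so
\begin{equation}\label{eq:mart}\e_i\Delta=0,\qquad \e_i\big(\Delta^2+2d_j-2d_i-\varepsilon/r^2\big)=0.\end{equation}
Let $\mat\pi\geq 0$ be a non-zero invariant row vector of $\sum_k(\mat P_k+\mat Q_k)$, and write $\langle\,\cdot\,\rangle=\sum_i\pi_i\e_i(\cdot)$.
We have $\langle k\rangle>0$, since otherwise $\mat\pi(\mat I-\mat P_0-\mat Q_0)=0$.
Normalize $\mat\pi$ so that $\langle k\rangle=1$.
Invariance means that $\langle f(j)\rangle=\langle f(i)\rangle$ for all $f$. Therefore~\eqref{eq:mart} yields
\[\langle\varepsilon\rangle=r,\qquad\langle\Delta^2\rangle=1/r.\]
The numbers $\nu_l=\langle\varepsilon 1_{\{j=l\}}\rangle$ are non-negative, vanish for $l>s$, and sum to $r$.

Consider the function $t\mapsto\langle(c_i+\Delta-t)^+-(c_i-t)^+\rangle$.
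Since $\e_i\Delta=0$, it is non-negative by Jensen's inequality, has compact support, and has integral $\langle\Delta^2\rangle/2$.
Let $W$ be the sum of its integer translates, viewed as a function on $\R/\Z$.
Then $W\geq 0$ and $\int W=1/(2r)$.
As $k$ is an integer, invariance gives, in the sense of distributions on the circle,
\[W''=\big\langle\delta_{c_j+\varepsilon/r}-\delta_{c_i}\big\rangle=\sum_{l=1}^s\nu_l\big(\delta_{c_l+1/r}-\delta_{c_l}\big).\]
Now put
\[U(t)=W(t)+\sum_{l=1}^s\nu_l\sum_{n\in\Z}(t-c_l-n)\,1_{\{0\leq t-c_l-n<1/r\}}.\]
Then $U\geq 0$ and $\int U=1/(2r)+r/(2r^2)=1/r$.
The changes of slope of the added terms cancel those of $W$.
Thus $U$ has a constant slope, apart from downward jumps of size $\nu_l/r$ at the points $c_l+1/r$.
These jumps sum to one, so by periodicity the slope is one.
Between the jumps we therefore have $(U^2/2)'=U$, and going once around the circle gives
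\[\frac1r=\int U=\frac12\sum_t\big(U(t-)^2-U(t)^2\big)\geq\frac12\sum_t\big(U(t-)-U(t)\big)^2\geq\frac12\sum_{l=1}^s\frac{\nu_l^2}{r^2}\geq\frac1{2s}.\qedhere\]
\end{proof}

The bound is attained by the method in Theorem~\ref{thm:23}(i). At order two, nothing is gained by using earlier steps.

\section{Orders five and six: an open problem}\label{sec:open}
A Runge--Kutta method with $\cC>0$ has order at most six~\cite{kraaijevanger}, so two orders remain.
The upper bound of Theorem~\ref{thm:4} applies to both, but we have no matching construction.
From degree five on, defects no longer commute, and the linear rule~\eqref{eq:sum} is lost.
We do not know whether $\cC_5(s)/s$ and $\cC_6(s)/s$ tend to~$2$.Also, Theorem~\ref{thm:4} is only asymptotic, and it does not decide whether the fourth order methods computed in~\cite{KMG} for small $s$ are optimal.

\appendix
\section{Remaining proofs}
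\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Define a linear functional on polynomials in $y$ of degree at most four by $\Lambda(y^j)=m_j/(n)_j=\e\mu_j$.
Put $M_j=\Lambda((ny-r)^j)$, so that $M_0=1$ and $M_1=0$.
We first compute the $M_j$, and then show that they are nearly the moments of a random variable.

Let $\rho=r/n=2-\delta/n$, $G=\Gamma_n-n$ and $Y=\Gamma_n/n$.
Since $\e T^j=\Lambda(\e(y\Gamma_n)^j)$ and $y\Gamma_n-r=\rho G+(ny-r)Y$, we have
\begin{equation}\label{eq:deconv}\e(T-r)^j=\sum_{l=0}^j\binom jl\rho^{j-l}M_l\,\e\big(G^{j-l}Y^l\big).\end{equation}
By~\eqref{eq:moments}, the left side equals $2r$, $6r$ and $12r^2+24r$ for $j=2,3,4$. Furthermore,
\begin{gather*}
\e G^2=n,\qquad\e G^3=2n,\qquad\e G^4=3n^2+6n,\\
\e Y^l=1+O(1/n),\qquad\e(GY^l)=l\,\e Y^l,\qquad\e(G^2Y^2)=n+O(1).
\end{gather*}
Using $2r=\rho^2n+\rho\delta$, the three cases of~\eqref{eq:deconv} give in turn
\begin{align*}
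M_2&=\rho\delta/(1+1/n)=2\delta+O(n^{1/3}),\\
M_3\,\e Y^3&=6r-2\rho^3n+O(\delta)=-4n+O(n^{2/3}),\\
M_4\,\e Y^4&=3(\rho^2n+\rho\delta)^2-3\rho^4n^2-6\rho^3\delta n+O(n)=12\delta^2+O(n).
\end{align*}
The factors $\e Y^3$ and $\e Y^4$ can be dropped without changing the error terms.
It remains to find $Z$ with $\e Z^j=M_j$ for $j\leq 3$ and $\e Z^4\leq M_4+O(n)$.

Fix a component of the mixture in Lemma~\ref{lem:mixture}.
By~\eqref{eq:mu}, the formal central moments $\sigma_j=\sum_l\binom jl\mu_l(-\kappa_1)^{j-l}$, where $\mu_0=1$, are $\sigma_1=0$ and
\[\sigma_2=\frac{\kappa_2}{n+1},\qquad\sigma_3=\frac{\kappa_3-3\kappa_1\kappa_2}{(n+1)(n+2)},\qquad\sigma_4=\frac{\kappa_4-8\kappa_1\kappa_3+12\kappa_1^2\kappa_2+3(n+1)\kappa_2^2}{(n+1)(n+2)(n+3)}.\]
If $\kappa_2=0$, these all vanish, and we put $X=0$.
Otherwise let $X$ have mean zero and take as its values the two roots of $x^2=(\sigma_3/\sigma_2)x+\sigma_2$, which have opposite signs.
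Its second, third and fourth moments are $\sigma_2$, $\sigma_3$ and $\sigma_4^*=\sigma_3^2/\sigma_2+\sigma_2^2$.
Put $\eta=\kappa_3/\kappa_2-3\kappa_1=(n+2)\sigma_3/\sigma_2$.
From $\kappa_4\geq\kappa_3^2/\kappa_2$ and $3(n+1)^2\geq(n+2)(n+3)$ we get
\[\sigma_4\geq\frac{\sigma_2(\eta^2-2\kappa_1\eta-3\kappa_1^2)}{(n+2)(n+3)}+\sigma_2^2,\]
and consequently
\begin{equation}\label{eq:excess}\sigma_4^*-\sigma_4\leq\frac{\sigma_3^2/\sigma_2+2\kappa_1\sigma_3}{n+3}+\frac{3\kappa_1^2\sigma_2}{(n+2)(n+3)}\leq\frac{\sigma_4^*}n+\frac{2\kappa_1|\sigma_3|}n+\frac{3\kappa_1^2\sigma_2}{n^2}.\end{equation}

Now choose the component at random, and set $Z=n(\kappa_1+X)-r$.
Then $\e Z^j=M_j$ for $j\leq 3$, and $\e Z^4-M_4=n^4\e(\sigma_4^*-\sigma_4)$.
The norm $z=\|Z\|_4$ is finite, because the cumulants are bounded and $\kappa_3^2/\kappa_2\leq\kappa_4$.
As $n\kappa_1-r$ is a conditional expectation of $Z$, we have $\|\kappa_1\|_4\leq 2+z/n$ and $\|nX\|_4\leq 2z$.
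By~\eqref{eq:excess} and H\"older's inequality,
\[z^4-M_4\leq\frac{16z^4}n+16\Big(2+\frac zn\Big)z^3+12\Big(2+\frac zn\Big)^2z^2=O\Big(\frac{z^4}n+z^3+z^2\Big).\]
Since $M_4=O(n^{4/3})$, for large $n$ this forces $z=O(n^{1/3})$.
Inserting this bound on the right gives $z^4\leq M_4+O(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $\Psi$ consist of $\lceil 2s^{1/3}\rceil$ equal midpoint steps of total duration $L=\lambda s^{1/3}$.
Each step is shorter than $2$, so $J_{\lambda,\beta}=\beta\,\id+(1-\beta)\Psi$ is a block.
After replacing $F$ by $F/L$, the B-series coefficients of $\Psi$ converge to those of $\varphi_1$, by~\eqref{eq:sum}.
Hence a coordinate $v_i$ of degree $k$ in the defect of $J_{\lambda,\beta}$ equals $L^k(g_i+o(1))$, where $g$ is the defect of $\beta\,\id+(1-\beta)\varphi_1$.
The $g_i$ are polynomials in $\beta$.
The values of $g_1,g_4,g_6$ follow from~\eqref{eq:logR} with $R(z)=\beta+(1-\beta)e^z$.
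The coordinates $v_2,v_3,v_5$ are $O(s^{4/3})$, and so vanish in the limit after normalization.

For the second block let $m=\lfloor s^{3/5}\rfloor$ and $\ell=\frac49xs^{4/3}/m^2=O(s^{2/15})$.
Let $\Psi_+$ consist of $3m$ steps $\Theta_1$ followed by $m$ steps $\Theta_3$.
Let $\Psi_-$ consist of $4m$ equal midpoint steps of total duration $6m-2\ell$. These are shorter than $2$ for large $s$.
Put $K_x=(\Psi_++\Psi_-)/2$.
It has $8m$ stages and duration $\tau=6m-\ell$.

By~\eqref{eq:sum} and~\eqref{eq:theta}, the defects $v^\pm$ of $\Psi_\pm$ satisfy
\begin{gather*}
v_1^\pm=0,\qquad v_2^+=-\frac12\sum_{k=0}^{3m-1}k+\frac32\sum_{k=0}^{m-1}(3m+3k)+O(m)=\frac92m^2+O(m),\qquad v_2^-=O(m),\\
v_3^\pm=O(m^3),\qquad v_5^\pm=O(m^2),\qquad v_4^\pm,\,v_6^\pm,\,v_7^\pm=O(m).
\end{gather*}
The same estimates hold for $w^\pm=e^{-\tau\cL}v^\pm$, and~\eqref{eq:rules} gives $\Psi_\pm=\varphi_{\pm\ell}\circ\exp(w^\pm)\circ\varphi_\tau$.
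Since $w^\pm$ has no term of degree two, in our truncation
\[\varphi_{\pm\ell}\circ\exp(w^\pm)=\varphi_{\pm\ell}+w^\pm\pm\ell F'w^\pm.\]
Averaging over the two signs yields $K_x=\exp(w)\circ\varphi_\tau$ with
\[w=\frac{\ell^2}2E_1+\frac12(w^++w^-)+\frac\ell2F'(w^+-w^-)+\ell^4E,\]
where $E$ is a fixed element of $V$ of degree four.
The defect of $K_x$ is $v=e^{\tau\cL}w$.
Recalling that $F'E_2=E_7$ and $F'E_4=E_6$, and noting that $\ell^4=O(m)$, we find
\begin{gather*}
v_1=O(s^{4/15}),\qquad v_2,\,v_5=O(s^{6/5}),\qquad v_3=O(s^{9/5}),\qquad v_4=O(s^{3/5}),\qquad v_6=O(s^{11/15}),\\
v_7=\frac94\ell m^2+O(s^{11/15})=xs^{4/3}+O(s^{11/15}).
\end{gather*}
Thus $\widehat v\to(0,0,0,0,0,0,x)$, uniformly for bounded $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
D.~Aldous and L.~Shepp.
\newblock The least variable phase type distribution is {E}rlang.
\newblock {\em Comm. Statist. Stochastic Models}, 3:467--473, 1987.

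\bibitem{BP}
M.~L. Battagliola and O.~Peralta.
\newblock Least variable matrix-exponential distributions with real spectrum.
\newblock arXiv:2608.29143, 2026.

\bibitem{BI}
M.~Bladt and J.~Ivanovs.
\newblock Fluctuation theory for one-sided {L}\'evy processes with a matrix-exponential time horizon.
\newblock arXiv:2101.08076, 2021.

\bibitem{BHT}
A.~Bobbio, A.~Horv\'ath, and M.~Telek.
\newblock Matching three moments with minimal acyclic phase type distributions.
\newblock {\em Stoch. Models}, 21:303--326, 2005.

\bibitem{FS04}
L.~Ferracina and M.~N. Spijker.
\newblock Stepsize restrictions for the total-variation-diminishing property in general {R}unge--{K}utta methods.
\newblock {\em SIAM J. Numer. Anal.}, 42:1073--1093, 2004.

\bibitem{FS08}
L.~Ferracina and M.~N. Spijker.
\newblock Strong stability of singly-diagonally-implicit {R}unge--{K}utta methods.
\newblock {\em Appl. Numer. Math.}, 58:1675--1686, 2008.

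\bibitem{GKS}
S.~Gottlieb, D.~I. Ketcheson, and C.-W. Shu.
\newblock {\em Strong stability preserving {R}unge--{K}utta and multistep time discretizations}.
\newblock World Scientific, 2011.

\bibitem{GK}
J.~A. van de Griend and J.~F. B.~M. Kraaijevanger.
\newblock Absolute monotonicity of rational functions occurring in the numerical solution of initial value problems.
\newblock {\em Numer. Math.}, 49:413--424, 1986.

\bibitem{HLW}
E.~Hairer, C.~Lubich, and G.~Wanner.
\newblock {\em Geometric numerical integration}.
\newblock Springer, second edition, 2006.

\bibitem{JT}
M.~A. Johnson and M.~R. Taaffe.
\newblock Matching moments to phase distributions: mixtures of {E}rlang distributions of common order.
\newblock {\em Comm. Statist. Stochastic Models}, 5:711--743, 1989.

\bibitem{KMG}
D.~I. Ketcheson, C.~B. Macdonald, and S.~Gottlieb.
\newblock Optimal implicit strong stability preserving {R}unge--{K}utta methods.
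\newblock {\em Appl. Numer. Math.}, 59:373--392, 2009.

\bibitem{KN}
T.~A. Kocsis and A.~N\'emeth.
\newblock Optimal second order diagonally implicit {SSP} {R}unge--{K}utta methods.
\newblock arXiv preprint, 2014.

\bibitem{kraaijevanger}
J.~F. B.~M. Kraaijevanger.
\newblock Contractivity of {R}unge--{K}utta methods.
\newblock {\em BIT}, 31:482--528, 1991.

\bibitem{LL}
G.~F. Lawler and V.~Limic.
\newblock {\em Random walk: a modern introduction}.
\newblock Cambridge University Press, 2010.

\bibitem{lenferink}
H.~W.~J. Lenferink.
\newblock Contractivity-preserving implicit linear multistep methods.
\newblock {\em Math. Comp.}, 56:177--199, 1991.

\bibitem{LK}
L.~L\'oczi and D.~I. Ketcheson.
\newblock Rational functions with maximal radius of absolute monotonicity.
\newblock {\em LMS J. Comput. Math.}, 17:159--205, 2014.

\bibitem{shu_osher}
C.-W. Shu and S.~Osher.
\newblock Efficient implementation of essentially non-oscillatory shock-capturing schemes.
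\newblock {\em J. Comput. Phys.}, 77:439--471, 1988.

\bibitem{spijker83}
M.~N. Spijker.
\newblock Contractivity in the numerical solution of initial value problems.
\newblock {\em Numer. Math.}, 42:271--290, 1983.

\bibitem{spijker07}
M.~N. Spijker.
\newblock Stepsize conditions for general monotonicity in numerical initial value problems.
\newblock {\em SIAM J. Numer. Anal.}, 45:1226--1245, 2007.

\end{thebibliography}

\end{document}
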